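\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}_\delta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
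\newcommand{\pd}{p^{\rm (d)}}
\newcommand{\ps}{p^{\rm (s)}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[A short proof of the limits of the ILW equation]
{A short proof of the deep-water and shallow-water limits
of the generalised intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35A01, 35A02, 35Q53, 35Q35}
\keywords{Intermediate long wave equation, Benjamin-Ono equation,
Korteweg-de Vries equation, energy method, normal form}

\begin{abstract}
We revisit the two limits of the intermediate long wave equation with
nonlinearity $\dx(u^k)$, $k\ge2$, posed on the real line or the circle.
G.~Li showed that its solutions converge to those of the generalised
Benjamin-Ono equation in deep water and, after rescaling, to those of the
generalised Korteweg-de Vries equation in shallow water. The convergence
holds in $H^s$ for $s\ge\frac34$, and for $s>\frac12$ when $k=2$.
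We give a short and self-contained proof of these theorems, including the
endpoint $s=\frac34$ and the depth-independent well-posedness theory behind
them. The proof rests on one integration by parts in time and one weighted
convolution inequality. It uses no Bourgain spaces, Strichartz estimates,
dyadic decompositions, gauge transforms or complete integrability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The intermediate long wave equation (ILW) was introduced in \cite{Jos,KKD}
to describe long internal waves in a stratified fluid of finite depth $\dl$.
It reduces formally to the Benjamin-Ono equation (BO) as $\dl\to\infty$
and to the Korteweg-de Vries equation (KdV) as $\dl\to0$; see the survey
\cite{Saut}. Abdelouhab, Bona, Felland, and Saut \cite{ABFS} justified these
limits in $H^s$, for $s>\frac32$ and $s\ge2$ respectively.
Li \cite{Li} lowered both thresholds to $s>\frac12$, and treated every power
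nonlinearity for $s\ge\frac34$, on both the line and the circle.
Earlier results for higher powers on the line are in \cite{GW,HW}.

The main difficulty is to control rough solutions uniformly in the depth.
In \cite{Li}, this is done by following the dependence on $\dl$ through the
well-posedness theories of Molinet-Vento \cite{MV} and Molinet-Tanaka
\cite{MT}. That route combines Bourgain spaces, decompositions in frequency
and modulation, and short-time Strichartz estimates. Each of the two limits
then needs its own comparison of Bourgain spaces at different depths.

For the quadratic equation, later works reach lower regularity by using its
special structure. The deep-water limit is treated in \cite{CLOP,FLZ}
through the gauge transform for BO, and in \cite{GL} through its Birkhoff map.
The shallow-water limit in $L^2$ is proved in \cite{CLOZ} by means of complete
integrability and an infinite iteration of normal form reductions.
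These works do not cover general powers.

The purpose of this paper is to derive the theorems of \cite{Li} from a single
elementary estimate, which serves for all powers, both geometries and both
limits.

\subsection{Intermediate long wave equation}

Let $\M=\R$ or $\T=\R/2\pi\Z$, and let $k\ge2$ be an integer.
The generalised ILW equation (gILW) for a real-valued function $u$ on
$\R\times\M$ is
\begin{equation}\label{gILW}
\dt u-\G\dx^2u=\dx(u^k),\qquad u|_{t=0}=u_0 .
\end{equation}
Here $\G$ is the Fourier multiplier with symbol $-i\Lambda(\dl\xi)$, where
\[
\Lambda(x)=\coth x-\frac1x,\qquad \Lambda(0)=0 .
\]

\subsection{Deep-water and shallow-water limits of generalised ILW}

As $\dl\to\infty$, the symbol of $\G$ tends to that of the Hilbert transform
$\mathcal H$. Accordingly, \eqref{gILW} with $\dl=\infty$ stands for the
generalised BO equation (gBO)
\[
\dt u-\mathcal H\dx^2u=\dx(u^k).
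\]
For small $\dl$, one passes to
$v(t,x)=(3/\dl)^{1/(k-1)}u(3t/\dl,x)$, which solves the scaled gILW equation
\begin{equation}\label{sILW}
\dt v-\tfrac3\dl\,\G\dx^2v=\dx(v^k),\qquad v|_{t=0}=v_0 .
\end{equation}
With $\dl=0$, this stands for the generalised KdV equation (gKdV)
\[
\dt v+\dx^3v=\dx(v^k).
\]
All of these equations have the form
\begin{equation}\label{eq}
\dt u=ip(D)u+\dx(u^k),\qquad u|_{t=0}=u_0,
\end{equation}
where $D=-i\dx$ and $p$ is one of the symbols
\begin{align*}
\pd_\dl(\xi)&=\xi^2\Lambda(\dl\xi)\quad(1\le\dl<\infty),
&\pd_\infty(\xi)&=\xi|\xi|,\\
\ps_\dl(\xi)&=\tfrac3\dl\,\xi^2\Lambda(\dl\xi)\quad(0<\dl\le1),
&\ps_0(\xi)&=\xi^3 .
\end{align*}
We denote the set of all these symbols by $\PP$.

\subsection{Main results}

Throughout the paper, we assume that
\begin{equation}\label{range}
s\ge\tfrac34,\qquad\text{or}\qquad k=2\ \text{ and }\ s>\tfrac12,
\end{equation}
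and we set
\[
\s=\min(s,\tfrac34),\qquad
\B_R=\{f\in H^s(\M;\R):\|f\|_{H^\s}\le R\}.
\]
The next two theorems contain Theorems 1.3 and 1.4 of \cite{Li}.

\begin{theorem}[Deep-water theory]\label{THM:1}
Assume \eqref{range} and let $R>0$. There are $T=T(k,\s,R)\in(0,1)$ and
$C=C(k,s,R)$, both independent of $\dl$, such that the following hold.
\begin{itemize}
\item[(i)] For $1\le\dl\le\infty$ and $u_0\in\B_R$, equation \eqref{gILW} has a
solution $u_\dl\in C([0,T];H^s(\M))$. It is the only solution in
$L^\infty([0,T];H^\s(\M))$, and
\[
\|u_\dl\|_{C([0,T];H^s)}\le C\|u_0\|_{H^s}.
\]
The maps $u_0\mapsto u_\dl$ are continuous from $\B_R\subset H^s$ to
$C([0,T];H^s)$, uniformly in $\dl\in[1,\infty]$.
\item[(ii)] For every $u_0\in\B_R$, we have
$\displaystyle\lim_{\dl\to\infty}\|u_\dl-u_\infty\|_{C([0,T];H^s)}=0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Shallow-water theory]\label{THM:2}
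Assume \eqref{range} and let $R>0$. With the same $T$ and $C$, the following
hold.
\begin{itemize}
\item[(i)] For $0\le\dl\le1$ and $v_0\in\B_R$, equation \eqref{sILW} has a
solution $v_\dl\in C([0,T];H^s(\M))$. It is the only solution in
$L^\infty([0,T];H^\s(\M))$, and
\[
\|v_\dl\|_{C([0,T];H^s)}\le C\|v_0\|_{H^s}.
\]
The maps $v_0\mapsto v_\dl$ are continuous from $\B_R\subset H^s$ to
$C([0,T];H^s)$, uniformly in $\dl\in[0,1]$.
\item[(ii)] For every $v_0\in\B_R$, let $v_{\rm gKdV}$ denote the solution with
$\dl=0$. Then
$\displaystyle\lim_{\dl\to0}\|v_\dl-v_{\rm gKdV}\|_{C([0,T];H^s)}=0$.
\end{itemize}
\end{theorem}

As in \cite{Li}, $T$ is a local existence time, and for $s\ge\frac34$ it
depends on the data only through their $H^{\frac34}$-norm.
The convergence in fact persists for as long as the limiting solution exists.

\begin{corollary}[Varying data and longer times]\label{COR}
Assume \eqref{range} and let $0<T_*<\infty$. Suppose that
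$u_\infty\in C([0,T_*];H^s)$ solves gBO and that $u_{\dl,0}\to u_\infty(0)$ in
$H^s$ as $\dl\to\infty$. Then, for large $\dl$, the solution of \eqref{gILW}
with data $u_{\dl,0}$ exists on $[0,T_*]$, and it converges to $u_\infty$ in
$C([0,T_*];H^s)$. The same holds for \eqref{sILW} and gKdV as $\dl\to0$.
\end{corollary}

The proof has two steps.

\smallskip\noindent
{\bf Step 1: One multilinear estimate.}
An energy estimate for \eqref{eq} involves time integrals of products $U$ of
$k+1$ Fourier coefficients. Let $N$ be the largest frequency in such a product
and $\Om$ its resonance function. Integration by parts in time bounds
$|\Om||\int U\,dt|$, at the price of a factor $N$ from the derivative in the
nonlinearity. The triangle inequality bounds $N|\int U\,dt|$ at the same price.
Adding the two bounds, we gain the factor
\[
\frac{N}{N+|\Om|}
\]
without separating resonant from non-resonant interactions.
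What remains is a convolution inequality at a fixed time, with a positive
kernel (Lemma~\ref{LEM:conv}). To prove it, we order the frequencies as real
numbers rather than by size. Either some sign carries only one large frequency,
and then $\Om$ is large, or each sign carries two, and then the Cauchy-Schwarz
inequality applies to the two pairs. The resulting estimate
(Proposition~\ref{PRO:key}) controls both solutions and their differences.

\smallskip\noindent
{\bf Step 2: Uniform approximation by ODEs.}
By Step 1, the flow of \eqref{eq} is the limit of its frequency truncations,
uniformly in $p\in\PP$. A truncated equation is an ODE, so it depends
continuously on the data and on the symbol. This gives existence, continuity
and both limits together.

\begin{remark}\label{RM:credit}
Several ingredients come from earlier work. The scheme of symmetrising the
energy and estimating differences one derivative lower is that of
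\cite{MV,MT}, which together with \cite{Li,MT2,KS} are the closest works.
The threshold $\frac34$ appears for periodic gBO in Kim-Schippa \cite{KS}.
Frequency weights as a tool for continuity go back to \cite{KT,Tao04}.
Integration by parts in time is the normal form method of \cite{BIT,KOY,Kis};
at the level of energies it corresponds to the correction terms of
\cite{CKSTT,KS}. The term $N$ in $N+|\Om|$ plays the role of the time intervals
of length $N^{-1}$ in Koch-Tzvetkov \cite{KT}. Applying Cauchy-Schwarz to pairs
of frequencies of equal sign is the idea behind Bourgain's $L^4$ estimate
\cite{Bou}; see also \cite{Tao01,MT2} and the frequency-restricted estimates
of \cite{COS}. Our contribution is the reduction of the whole problem to
Lemma~\ref{LEM:conv}, and the direct proof of that lemma.
No result from these papers is used below.
\end{remark}

\section{Preliminaries}

\subsection{Notations}

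The dual group $\ft\M$ is $\R$ with Lebesgue measure or $\Z$ with counting
measure, and we write $d\xi$ in both cases. We set
$\ft f(\xi)=\frac1{2\pi}\int_\M fe^{-ix\xi}dx$, so that
$\ft{fg}=\ft f*\ft g$. We also set $\jb\xi=1+|\xi|$ and
$\|f\|_{H^r}=\|\jb\xi^r\ft f\|_{L^2}$.
The sharp projections onto $\{|\xi|\le K\}$ and $\{|\xi|>K\}$ are $P_{\le K}$
and $P_{>K}$. We abbreviate $L^\infty(I;X)$ to $L^\infty_IX$, and use the
subscript $T$ when $I=[0,T]$.

Implicit constants depend only on $k$ and $s$. The same is true of the
nondecreasing functions $C(\cdot)$, which may change from line to line.
In particular, none of them depends on $p\in\PP$.

Let $n=k+1$, and let
\[
\Gamma=\{(\xi_1,\dots,\xi_n)\in\ft\M^n:\xi_1+\dots+\xi_n=0\}.
\]
We integrate over $\Gamma$ using any $n-1$ of the $\xi_j$ as coordinates.
On $\Gamma$, we define the symmetric functions
\[
\Om=\sum_{j=1}^np(\xi_j),\qquad N=\max_j\jb{\xi_j},\qquad
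\nu=\text{the third largest of }\jb{\xi_1},\dots,\jb{\xi_n}.
\]

\subsection{Dispersion relation}

The following lemma contains all that we need to know about the symbols.

\begin{lemma}\label{LEM:p}
Every $p\in\PP$ is real, odd and of at most cubic growth.
There is an absolute constant $c_0>0$ such that, for every $p\in\PP$,
\begin{itemize}
\item[(i)] $p(\xi)/\xi^2$ is positive and nondecreasing on $(0,\infty)$,
and $p(1)\ge c_0$;
\item[(ii)] $p''(\xi)\ge c_0$ for $\xi\ge1$.
\end{itemize}
Moreover, $\pd_\dl\to\pd_\infty$ as $\dl\to\infty$ and $\ps_\dl\to\ps_0$ as
$\dl\to0$, uniformly on bounded sets.
\end{lemma}

\begin{proof}
The symbols $\xi|\xi|$ and $\xi^3$ clearly have these properties.
For $x>0$, we have $\Lambda'(x)=x^{-2}-(\sinh x)^{-2}>0$.
Also, $\Lambda(x)=\frac x3+O(x^3)$ near $0$ and $\Lambda(x)\to1$ at infinity.
Hence $\Lambda(x)\sim\min(1,x)$, which gives (i) and the growth bound.

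For $g(x)=x^2\Lambda(x)$, direct differentiation gives
\[
g''(x)=\frac{2}{\sinh^3x}
\Big(\cosh x\,(\sinh x-x)^2+2x\sinh x\,(\cosh x-1)\Big).
\]
This is positive on $(0,\infty)$, is asymptotic to $2x$ at $0$, and tends to
$2$ at infinity. Hence $g''(x)\ges\min(1,x)$. Now (ii) follows from
$(\pd_\dl)''(\xi)=g''(\dl\xi)$ with $\dl\ge1$, and from
$(\ps_\dl)''(\xi)=\frac3\dl g''(\dl\xi)$ with $\dl\le1$.

Finally, $1-\frac1x\le\Lambda(x)\le1$ for $x>0$, so
$|\pd_\dl(\xi)-\xi|\xi||\le|\xi|/\dl$. The expansion at $0$ gives
$|\ps_\dl(\xi)-\xi^3|\les\dl^2|\xi|^5$ for $\dl|\xi|\le1$.
\end{proof}

We draw one consequence from (i) and one from (ii).

\begin{lemma}\label{LEM:res}
Consider a point of $\Gamma$ with $\xi_1\ge\dots\ge\xi_n$, and set
$\rho=-\xi_{n-1}$. If $\rho\ge1$ and $\xi_2\le\frac{\rho}{4n}$, then
$\Om\ge\frac{c_0}2\xi_1\rho$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $|\xi_j|$ over the negative $\xi_j$, and let $\eps$
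be the sum of the positive $\xi_j$ with $j\ge2$. Then
\[
\Sigma\ge|\xi_n|+\rho,\qquad 0\le\eps\le\tfrac\rho4,\qquad
\xi_1=\Sigma-\eps\ge|\xi_n|\ge1 .
\]
Put $\ell=p(\xi_1)/\xi_1^2$. By Lemma~\ref{LEM:p}\,(i), we have $\ell\ge c_0$,
and each negative $\xi_j$ satisfies
$|p(\xi_j)|\le\ell\xi_j^2\le\ell|\xi_n||\xi_j|$.
The positive $\xi_j$ contribute positively to $\Om$. Therefore
\[
\Om\ge\ell\big((\Sigma-\eps)^2-|\xi_n|\Sigma\big)
\ge\ell\,\Sigma\,(\Sigma-2\eps-|\xi_n|)\ge\tfrac{c_0}2\xi_1\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{LEM:int}
Let $S\ge2$, $\alpha\in\R$, and $\phi(\eta)=p(\eta)+p(S-\eta)-\alpha$. Then
\[
\int_{\ft\M\cap[1,S/2]}\frac{S}{S+|\phi(\eta)|}\,\frac{d\eta}{\sqrt\eta}\les1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LEM:p}\,(ii), $-\phi'(\eta)\ge c_0(S-2\eta)$ on $[1,\frac S2]$.
For $1\le x\le y\le\frac S2$, we have $\frac{S-x-y}{S}\ge\frac{y-x}{2y}$, and so
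\[
\phi(x)-\phi(y)\ge c_0(y-x)(S-x-y)\ge c_0S\,\frac{(y-x)^2}{2y}
\ge\frac{c_0}2S\,(\sqrt y-\sqrt x)^2 .
\]
Let $\eta_0$ minimise $|\phi|$ on $[1,\frac S2]$. Then
$2|\phi(\eta)|\ge|\phi(\eta)-\phi(\eta_0)|\ges S(\sqrt\eta-\sqrt{\eta_0})^2$.
The integrand is thus at most a constant times
\[
\frac{\eta^{-1/2}}{1+(\sqrt\eta-\sqrt{\eta_0})^2},
\]
whose Lebesgue integral over $(0,\infty)$ is at most $2\pi$.
This function changes by a bounded factor on each unit interval in
$[1,\infty)$, so its sum over the positive integers is also bounded.
\end{proof}

\subsection{Function spaces and their basic properties}

To measure high-frequency tails, we use the norms
\[
\|f\|_{H^s_K}=\|m_K\ft f\|_{L^2},\qquad
m_K(\xi)=\jb\xi^s\min\big(1,\jb\xi/K\big),\qquad K\ge1 .
\]
They are nonincreasing in $K$, and
\begin{equation}\label{tail}
\|P_{>K}f\|_{H^s}\le\|f\|_{H^s_K}\le\|f\|_{H^s_1}=\|f\|_{H^s},
\qquad\lim_{K\to\infty}\|f\|_{H^s_K}=0
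\end{equation}
for $f\in H^s$. The weight $m_K$ is even and increases with $|\xi|$.
It satisfies $|\xi m_K'|\le(s+1)m_K$ almost everywhere, and
$m_K(\lambda\xi)\le\lambda^{s+1}m_K(\xi)$ for $\lambda\ge1$.

Since $\s>\frac12$, we have $\|\ft f\|_{L^1}\les\|f\|_{H^\s}$.
Combining this with $m_K(\xi_1+\dots+\xi_k)\les\sum_jm_K(\xi_j)$ and Young's
inequality, we obtain
\begin{equation}\label{prod1}
\|f^k\|_{H^s_K}\les\|f\|_{H^\s}^{k-1}\|f\|_{H^s_K},
\end{equation}
uniformly in $K$. In the same way, $H^s$ and $H^\s$ are algebras.
Multiplication by $z\in H^\s$ is then bounded on $H^{-\s}$ by duality.
As $|\s-1|\le\s$, interpolation gives
\begin{equation}\label{prod2}
\|zw\|_{H^{\s-1}}\les\|z\|_{H^\s}\|w\|_{H^{\s-1}} .
\end{equation}

Let $I=[t_0,t_1]$. We say that $u$ \emph{has flux $F$ on $I$} if $u$ and $F$ are
real-valued, belong to $L^\infty_IH^\s$, and satisfy
$\dt u=ip(D)u+\dx F$ in the sense of distributions. As usual, this equation is
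equivalent to Duhamel's formula
\[
\ft u(t,\xi)=e^{i(t-t_0)p(\xi)}\ft u(t_0,\xi)
+\int_{t_0}^te^{i(t-t')p(\xi)}\,i\xi\ft F(t',\xi)\,dt' .
\]
In particular, $u\in C(I;H^{\s-1})$, and
$\|u(t)\|_{H^\s}\le\|u\|_{L^\infty_IH^\s}$ for every $t\in I$.
For almost every $\xi$, the function $\ft u(\cdot,\xi)$ is absolutely
continuous, with
\begin{equation}\label{ode}
\dt\ft u(\xi)=ip(\xi)\ft u(\xi)+i\xi\ft F(\xi),\qquad
\dt|\ft u(\xi)|^2=2\xi\,\Imag\big(\ft u(\xi)\ft F(-\xi)\big).
\end{equation}
A solution of \eqref{eq} is a function $u$ with flux $u^k$ and initial
value $u_0$.

\subsection{Uniform multilinear estimates}

\begin{lemma}\label{LEM:conv}
For all $p\in\PP$ and $f_1,\dots,f_n\in H^\s(\M)$, we have
\[
\int_\Gamma\Big(1+\frac{N\nu}{N+|\Om|}\Big)N^{2\s}\prod_{j=1}^n|\ft f_j(\xi_j)|
\les\prod_{j=1}^n\|f_j\|_{H^\s}.
\]
\end{lemma}

\begin{proof}
The kernel is invariant under permutations of the $\xi_j$ and under a
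simultaneous change of their signs. We may therefore restrict the integral
to the region where
\[
\xi_1\ge\xi_2\ge\dots\ge\xi_n\qquad\text{and}\qquad\xi_2+\xi_{n-1}\le0 .
\]
There, $\rho:=-\xi_{n-1}$ equals $\max_{1<j<n}|\xi_j|$, so $\nu\le\jb\rho$.
Since the $\xi_j$ sum to zero, we also have $\xi_1\ge0\ge\xi_n$ and
$\jb{\xi_1}\sim\jb{\xi_n}\sim N$.
Write $g_j=\jb{\xi_j}^\s|\ft f_j(\xi_j)|$. The integrand is at most a constant
times
\begin{equation}\label{integrand}
\Big(1+\frac{N\jb\rho}{N+|\Om|}\Big)\,g_1g_n\prod_{1<j<n}|\ft f_j(\xi_j)| .
\end{equation}

\smallskip\noindent
{\bf Case 1:} $\rho\le4n$ or $\xi_2\le\frac\rho{4n}$.

The first factor in \eqref{integrand} is bounded. This is clear if $\rho\le4n$,
and otherwise it follows from Lemma~\ref{LEM:res}. By Young's inequality, this
case contributes at most a constant times
\[
\|g_1\|_{L^2}\|g_n\|_{L^2}\prod_{1<j<n}\|\ft f_j\|_{L^1}
\les\prod_{j=1}^n\|f_j\|_{H^\s}.
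\]

\smallskip\noindent
{\bf Case 2:} $\rho>4n$ and $\xi_2>\frac\rho{4n}$.

Call this region $E$. On $E$, we have $\xi_2>1$ and $\xi_{n-1}<-1$.
Thus $E$ is empty unless $n\ge4$, in which case $k\ge3$ and $\s=\frac34$.
The term $1$ in \eqref{integrand} is handled as in Case 1.
For the other term, $\xi_2\sim\rho$ and $\s=\frac34$ give
\[
\jb\rho\,|\ft f_2(\xi_2)||\ft f_{n-1}(\xi_{n-1})|
\les\xi_2^{-1/4}\rho^{-1/4}\,g_2\,g_{n-1}.
\]
Set $h=\prod_{j=3}^{n-2}|\ft f_j(\xi_j)|$, with $h=1$ if $n=4$.
By the Cauchy-Schwarz inequality, the contribution of this term is
$\les(A_+A_-)^{1/2}$, where
\[
A_+=\int_E\frac{N}{N+|\Om|}\,\xi_2^{-1/2}\,g_{n-1}^2g_n^2\,h,\qquad
A_-=\int_E\frac{N}{N+|\Om|}\,\rho^{-1/2}\,g_1^2g_2^2\,h .
\]
In $A_+$, fix $\xi_3,\dots,\xi_n$ and integrate first in $\xi_2$.
The sum $S=\xi_1+\xi_2$ is then fixed. On $E$, we have $S\sim N$,
$1\le\xi_2\le\frac S2$, and
\[
\Om=p(\xi_2)+p(S-\xi_2)+\text{constant}.
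\]
By Lemma~\ref{LEM:int}, the integral in $\xi_2$ is $O(1)$. Hence
\[
A_+\les\|g_{n-1}\|_{L^2}^2\|g_n\|_{L^2}^2\prod_{j=3}^{n-2}\|\ft f_j\|_{L^1}.
\]
In $A_-$, fix $\xi_1,\dots,\xi_{n-2}$ and integrate first in $\rho$.
Now $S=\rho+|\xi_n|\sim N$ is fixed, $1\le\rho\le\frac S2$, and
$-\Om=p(\rho)+p(S-\rho)+\text{constant}$.
We obtain the same bound with $g_1,g_2$ in place of $g_{n-1},g_n$.
The two bounds together prove the lemma.
\end{proof}

\begin{proposition}\label{PRO:key}
Let $p\in\PP$, and let $I=[t_0,t_1]$ with $0<|I|\le1$. If $u_j$ has flux $F_j$
on $I$ for $j=1,\dots,n$, then
\[
\int_\Gamma\nu N^{2\s}\bigg|\int_I\prod_{j=1}^n\ft u_j(t,\xi_j)\,dt\bigg|
\les|I|^{\frac12}\prod_{j=1}^n
\big(\|u_j\|_{L^\infty_IH^\s}+\|F_j\|_{L^\infty_IH^\s}\big).
\]
\end{proposition}

\begin{proof}
Let $U(t)=\prod_j\ft u_j(t,\xi_j)$, and let $U_j$ be the same product with $u_j$
replaced by $F_j$. By \eqref{ode}, at almost every point of $\Gamma$ we have
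$\dt U=i\Om U+i\sum_j\xi_jU_j$. We integrate this identity over $I$ to bound
$|\Om||\int_IU|$, and add the inequality $N|\int_IU|\le N\int_I|U|$. This gives
\[
(N+|\Om|)\bigg|\int_IU\,dt\bigg|
\le|U(t_0)|+|U(t_1)|+N\int_I\Big(|U|+\sum_j|U_j|\Big)dt .
\]
Let $M=|I|^{-1/2}$. Where $N>M$, it follows that
\[
\nu\bigg|\int_IU\,dt\bigg|\le\frac{N\nu}{N+|\Om|}
\bigg(\frac{|U(t_0)|+|U(t_1)|}{M}+\int_I\Big(|U|+\sum_j|U_j|\Big)dt\bigg).
\]
Where $N\le M$, we simply use $\nu|\int_IU|\le M\int_I|U|$.
Multiply by $N^{2\s}$, integrate over $\Gamma$, and apply
Lemma~\ref{LEM:conv} at each fixed time. We obtain the claimed product of norms
times $M^{-1}+|I|+M|I|\le3|I|^{1/2}$.
\end{proof}

\subsection{Uniform energy estimates}

For $J\ge1$, consider the truncated equation
\begin{equation}\label{trunc}
\dt u=ip(D)u+\dx P_{\le J}(u^k),\qquad u|_{t=0}=P_{\le J}u_0 .
\end{equation}
All Sobolev norms are equivalent on $P_{\le J}L^2(\M;\R)$, so \eqref{trunc} is an
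ODE in this space, with a vector field that is Lipschitz on bounded sets.
It conserves the $L^2$-norm, because $\int u\,\dx(u^k)\,dx=0$.
Hence it has a unique global solution, which we denote by $\Phi^J_p(u_0)$.

\begin{proposition}\label{PRO:EN}
Let $p\in\PP$, $J,K\ge1$, and $u=\Phi^J_p(u_0)$. If $I=[t_0,t_1]$ with $|I|\le1$,
and $\|u\|_{L^\infty_IH^\s}\le B$, then
\[
\|u\|_{L^\infty_IH^s_K}^2\le\|u(t_0)\|_{H^s_K}^2
+C(B)|I|^{\frac12}\|u\|_{L^\infty_IH^s_K}^2 .
\]
\end{proposition}

\begin{proof}
Write $m=m_K$ and $\mu(\xi)=\xi m(\xi)^2$.
By \eqref{ode}, the identity $u=P_{\le J}u$, and symmetry,
\[
\|u(t)\|_{H^s_K}^2-\|u(t_0)\|_{H^s_K}^2
=\frac2n\Imag\int_\Gamma\Big(\sum_{j=1}^n\mu(\xi_j)\Big)
\int_{t_0}^t\prod_{j=1}^n\ft u(t',\xi_j)\,dt' .
\]
The integrand is symmetric, so it suffices to consider
$|\xi_1|\ge|\xi_2|\ge\dots\ge|\xi_n|$. Then $|\xi_1+\xi_2|\les\nu=\jb{\xi_3}$ and
$m(\xi_1)\sim m(\xi_2)$. Since $\mu$ is odd and $|\mu'|\les m^2$,
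\[
\Big|\sum_j\mu(\xi_j)\Big|
\le|\mu(\xi_1)-\mu(-\xi_2)|+\sum_{j\ge3}|\mu(\xi_j)|
\les\nu\,m(\xi_1)^2\les\nu N^{2\s}\om(\xi_1)\om(\xi_2),
\]
where $\om(\xi)=\jb\xi^{-\s}m(\xi)$.
Apply Proposition~\ref{PRO:key} on $[t_0,t]$ with $u_1=u_2=\om(D)u$ and
$u_3=\dots=u_n=u$. By \eqref{prod1}, both $\om(D)u$ and its flux
$\om(D)P_{\le J}(u^k)$ are bounded in $H^\s$ by $C(B)\|u\|_{H^s_K}$.
Both $u$ and its flux are bounded in $H^\s$ by $C(B)$.
\end{proof}

\subsection{Uniform difference estimates}

\begin{proposition}\label{PRO:DIF}
Let $p\in\PP$ and $0<T\le1$. Suppose that $u$ and $v$ have fluxes $u^k+G$ and
$v^k+\wt G$ on $[0,T]$, and that $u,v,G,\wt G$ have norm at most $B$ in
$L^\infty_TH^\s$. Then
\[
\|u-v\|_{L^\infty_TH^{\s-1}}
\le C(B)\big(\|u(0)-v(0)\|_{H^{\s-1}}+\|G-\wt G\|_{L^\infty_TH^\s}\big).
\]
\end{proposition}

\begin{proof}
The difference $w=u-v$ has flux $zw+G-\wt G$, where
$z=\sum_{i=0}^{k-1}u^iv^{k-1-i}$. Fix $I=[t_0,t_1]\subset[0,T]$, and set
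\[
X=\|w\|_{L^\infty_IH^{\s-1}},\qquad Y=\|G-\wt G\|_{L^\infty_TH^\s},\qquad
\mu(\xi)=\xi\jb\xi^{2\s-2}.
\]
We compute $\|w(t)\|_{H^{\s-1}}^2-\|w(t_0)\|_{H^{\s-1}}^2$ from \eqref{ode}.
All integrals converge absolutely, since $|\mu(\xi)|\le\jb\xi^{2\s-1}$ and
$u,v\in L^\infty_TH^\s$. The term $G-\wt G$ contributes at most $2|I|XY$.
After symmetrising in $\xi_1,\xi_2$, the term $zw$ contributes $k$ expressions
of the form
\begin{equation}\label{difterm}
\Imag\int_\Gamma\big(\mu(\xi_1)+\mu(\xi_2)\big)
\int_{t_0}^t\ft w(t',\xi_1)\ft w(t',\xi_2)\prod_{j=3}^n\ft u_j(t',\xi_j)\,dt',
\qquad u_j\in\{u,v\}.
\end{equation}
We claim that
\begin{equation}\label{symb}
|\mu(\xi_1)+\mu(\xi_2)|\jb{\xi_1}\jb{\xi_2}\les\nu N^{2\s}
\qquad\text{on }\Gamma .
\end{equation}
We may assume that $|\xi_2|\le|\xi_1|$. The function $\mu$ is odd, and
$0<\mu'(\xi)\le\jb\xi^{2\s-2}$. Hence
\[
|\mu(\xi_1)+\mu(\xi_2)|\les|\xi_1+\xi_2|\jb{\xi_1}^{2\s-2}.
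\]
Indeed, this is the mean value theorem if $|\xi_1+\xi_2|\le\frac12|\xi_1|$, and
otherwise it follows from $|\mu(\xi_2)|\le|\mu(\xi_1)|$.
Next, $|\xi_1+\xi_2|\les\jb{\xi_l}$ for some $l\ge3$. The smaller of $\jb{\xi_2}$
and $\jb{\xi_l}$ is the smallest of $\jb{\xi_1},\jb{\xi_2},\jb{\xi_l}$, so it is
at most $\nu$. Therefore $|\xi_1+\xi_2|\jb{\xi_2}\les\nu N$.
Since $\jb{\xi_1}^{2\s-1}\le N^{2\s-1}$, this proves \eqref{symb}.

By \eqref{symb}, we can bound \eqref{difterm} using Proposition~\ref{PRO:key}
with $u_1=u_2=\jb D^{-1}w$. By \eqref{prod2}, this function and its flux are
bounded in $L^\infty_IH^\s$ by $C(B)(X+Y)$. Thus
\[
X^2\le\|w(t_0)\|_{H^{\s-1}}^2+C(B)|I|^{\frac12}(X+Y)^2 .
\]
If $C(B)|I|^{1/2}\le\frac14$, we get $X^2\le2\|w(t_0)\|_{H^{\s-1}}^2+Y^2$.
Iterating over consecutive intervals of this length completes the proof.
\end{proof}

\section{Convergence of the ILW-type equations}

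\subsection{Uniform control on the solutions}

Fix $R>0$. We first choose the existence time. Let $C_*(\cdot)$ be the function
given by Proposition~\ref{PRO:EN} when $s$ is replaced by $\s$; it depends only
on $k$ and $\s$. Choose $T\in(0,1)$ such that
\[
C_*(2R)\,T^{\frac12}\le\tfrac12 .
\]

\begin{proposition}\label{PRO:LWP}
For every $p\in\PP$ and $u_0\in\B_R$, equation \eqref{eq} has a solution
$\Phi_p(u_0)\in C([0,T];H^s)$, which is unique in $L^\infty_TH^\s$. It satisfies
$\|\Phi_p(u_0)\|_{L^\infty_TH^s}\le C(R)\|u_0\|_{H^s}$, and
\begin{equation}\label{approx}
\|\Phi_p(u_0)-\Phi^J_p(u_0)\|_{L^\infty_TH^s}
\le C(R)\big(K^{s+1}\|u_0\|_{H^s_J}+\|u_0\|_{H^s_K}\big)
\end{equation}
for all $J,K\ge1$.
\end{proposition}

\begin{proof}
Write $u^J=\Phi^J_p(u_0)$ and $\eps_K=\|u_0\|_{H^s_K}$.
The function $y(t)=\|u^J\|_{L^\infty([0,t];H^\s)}$ is continuous, and
$y(0)\le R$. If $t\le T$ and $y(t)\le2R$, then Proposition~\ref{PRO:EN}, with
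$s=\s$ and $K=1$, gives $y(t)\le\sqrt2R$. By continuity, $y(T)\le2R$.

We now apply Proposition~\ref{PRO:EN} with the given $s$ and any $K$, on
consecutive subintervals of $[0,T]$ with $C(2R)|I|^{1/2}\le\frac12$.
The squared norm at most doubles on each of them, so
\begin{equation}\label{apriori}
\|u^J\|_{L^\infty_TH^s_K}\le C(R)\,\eps_K\qquad\text{for all }J,K\ge1 .
\end{equation}

The function $u^J$ has flux $(u^J)^k+G^J$, where $G^J=-P_{>J}\big((u^J)^k\big)$.
We have $\|G^J\|_{L^\infty_TH^\s}\le C(R)$, since $H^\s$ is an algebra.
Moreover, \eqref{tail}, \eqref{prod1} and \eqref{apriori} give
\[
\|G^J\|_{L^\infty_TH^s}\le\|(u^J)^k\|_{L^\infty_TH^s_J}\le C(R)\,\eps_J .
\]
For $J'\ge J$, we have $\eps_{J'}\le\eps_J$ and
$\|u^J(0)-u^{J'}(0)\|_{H^s}\le\eps_J$. Proposition~\ref{PRO:DIF} therefore yields
$\|u^J-u^{J'}\|_{L^\infty_TH^{\s-1}}\le C(R)\eps_J$.
We use this bound at frequencies $|\xi|\le K$, and \eqref{apriori} at
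frequencies $|\xi|>K$, to obtain
\begin{equation}\label{cauchy}
\|u^J-u^{J'}\|_{L^\infty_TH^s}\le C(R)\big(K^{s+1}\eps_J+\eps_K\big).
\end{equation}

Letting $J\to\infty$ and then $K\to\infty$, we see from \eqref{tail} that $u^J$
is Cauchy in $C([0,T];H^s)$. Call its limit $u=\Phi_p(u_0)$. The fluxes converge
to $u^k$ in the same space, so $u$ solves \eqref{eq}. The bound on $u$ follows
from \eqref{apriori} with $K=1$, and \eqref{approx} follows from \eqref{cauchy}
as $J'\to\infty$. Uniqueness is Proposition~\ref{PRO:DIF} with $G=\wt G=0$.
\end{proof}

\subsection{The deep-water and shallow-water limits}

\begin{proposition}\label{PRO:stab}
Let $u_{0,j},u_0\in\B_R$ with $u_{0,j}\to u_0$ in $H^s$. Let $p_j,q_j\in\PP$ with
$p_j-q_j\to0$ uniformly on bounded sets. Then
\[
\lim_{j\to\infty}\|\Phi_{p_j}(u_{0,j})-\Phi_{q_j}(u_0)\|_{L^\infty_TH^s}=0 .
\]
\end{proposition}

\begin{proof}
Fix $J$, and let $u=\Phi^J_{p_j}(u_{0,j})$ and $v=\Phi^J_{q_j}(u_0)$.
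Both are bounded by $R$ in $H^0$ and have frequencies in $[-J,J]$. Their
difference solves
\[
\dt(u-v)=ip_j(D)(u-v)+i(p_j-q_j)(D)v+\dx P_{\le J}(u^k-v^k).
\]
Since $e^{itp_j(D)}$ is unitary, Gronwall's inequality gives
\[
\|u-v\|_{L^\infty_TH^s}\le C_{J,R}
\Big(\|u_{0,j}-u_0\|_{H^s}+\sup_{|\xi|\le J}|p_j(\xi)-q_j(\xi)|\Big),
\]
with $C_{J,R}$ independent of $j$. The right-hand side tends to zero.
Also, $\|u_{0,j}\|_{H^s_K}\to\|u_0\|_{H^s_K}$ for every $K$.
Using \eqref{approx} twice, we find that
\[
\limsup_{j\to\infty}\|\Phi_{p_j}(u_{0,j})-\Phi_{q_j}(u_0)\|_{L^\infty_TH^s}
\le C(R)\big(K^{s+1}\|u_0\|_{H^s_J}+\|u_0\|_{H^s_K}\big).
\]
It remains to let $J\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THM:1} and \ref{THM:2}]
Existence, uniqueness and the uniform bound are given by
Proposition~\ref{PRO:LWP}. Since Proposition~\ref{PRO:stab} applies to an
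arbitrary sequence $p_j=q_j\in\PP$, it shows that
\[
\sup_{p\in\PP}\|\Phi_p(u_{0,j})-\Phi_p(u_0)\|_{L^\infty_TH^s}\longrightarrow0
\]
whenever $u_{0,j}\to u_0$ in $\B_R$. This is the asserted continuity, uniform
in $\dl$, and it completes part (i) of both theorems.

For the deep-water limit, take $p_j=\pd_{\dl_j}$ with $\dl_j\to\infty$, and
$q_j=\pd_\infty$. For the shallow-water limit, take $p_j=\ps_{\dl_j}$ with
$\dl_j\to0$, and $q_j=\ps_0$. In both cases, part (ii) follows from
Lemma~\ref{LEM:p} and Proposition~\ref{PRO:stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Take $R=1+\|u_\infty\|_{L^\infty_{T_*}H^\s}$, and divide $[0,T_*]$ into finitely
many intervals of length at most $T(k,\s,R)$. For large $\dl$, we have
$u_{\dl,0}\in\B_R$. By uniqueness and Proposition~\ref{PRO:stab}, the solutions
converge to $u_\infty$ in $H^s$, uniformly on the first interval. In particular,
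they converge at its right endpoint, so the argument can be repeated on each
subsequent interval. The shallow-water case is identical.
\end{proof}

\end{document}
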